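# Strong Subgame-Perfect Equilibria in Mean-Payoff Games: Decidable for Two Players, Undecidable for Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-agent system is stable in a strong sense if no group of agents ever has a reason to abandon its strategies, whatever has happened so far. We study this requirement, Rubinstein's strong perfect equilibrium, for deterministic games on finite graphs with mean-payoff objectives and pure strategies. Stability against coalitions and stability in every subgame are each known to be decidable in this setting. Our main result is that their combination is undecidable, already for turn-based games with three players, and also when the equilibrium must be finite-state. The number of players is optimal: for two players the problem is in NP, even for concurrent games with constraints on the payoffs.

## 1 Introduction

Games on graphs are a standard model of systems whose components pursue their own interests. When these interests concern long-run costs and rewards, each player is usually given a mean-payoff objective. One then asks whether the system has an equilibrium, and whether some equilibrium achieves given payoffs. For Nash equilibria in pure strategies, this question is NP-complete [17].

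Nash equilibrium has two well-known weaknesses. First, it ignores deviations by groups. Robust equilibria [3] and the core [12] address this, and both are decidable for mean-payoff games. Second, it may rest on threats that nobody would carry out. Subgame-perfect equilibria address this, and for turn-based mean-payoff games they are NP-complete [6, 7]. Each remedy leaves the other weakness in place.

The classical concept that removes both is the *strong subgame-perfect equilibrium* (SSPE) of Rubinstein [16]: after no history can a coalition deviate so that all its members gain.¹ For repeated games with limit-average payoffs, Rubinstein proved that these equilibria have the same payoffs as Aumann's strong equilibria [1]. On graphs, where a move can be irreversible, this coincidence fails. To our knowledge, the decidability of SSPE in mean-payoff games has remained open.

**Contributions.** We settle the question for every number of players.

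- With three or more players, the existence of an SSPE is undecidable, even in turn-based games. So is the existence of a finite-state SSPE, and the memory required has no computable bound.
- With two players, the existence of an SSPE with payoffs in given intervals is in NP, even in concurrent games.

The lower bound uses no randomisation, no hidden information and no simultaneous moves. The counter machine is simulated in the threats that support the equilibrium.

The paper is organised as follows.

- Section 2 defines the games and the decision problems.
- Section 3 proves undecidability for three players.
- Section 4 gives the algorithm for two players.
- Section 5 reviews related work, and Section 6 concludes.

¹ The same name is used in [10] for an unrelated refinement of subgame-perfect $\epsilon$-equilibrium.

## 2 Game Structures

For vectors $y,z$ we write $y\le z$ if $y_i\le z_i$ for all $i$, and $y\ll z$ if $y_i<z_i$ for all $i$.

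**Games.** A *game* $G$ has a finite set $N$ of players, a finite set $V$ of states, an initial state $v_0$, and a weight function $w:V\to\mathbb Q^N$. At each state, every player has a finite non-empty set of actions. A *decision* $\delta$ consists of one action per player. A transition function, given as a table, maps a state $v$ and a decision $\delta$ to a state $\tau(v,\delta)$. We call $(v,\delta)$ an *edge* from $v$ to $\tau(v,\delta)$, and its weight is $w(v)$. We discard states that are not reachable from $v_0$.

The game is *turn-based* if at each state at most one player, its *owner*, has several actions. We then identify actions with successor states. A *sink* is a state whose only edge is a self-loop.

**Paths and payoffs.** A *history* is a finite, possibly empty, path of edges from $v_0$. A *play* is an infinite one. The *payoff* $\mathsf{mp}(\pi)\in\mathbb R^N$ of an infinite path $\pi$ through the states $u_0u_1\cdots$ is given by
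$$\mathsf{mp}_i(\pi)=\liminf_{n\to\infty}\frac1n\sum_{k<n}w_i(u_k).$$
It does not depend on any finite prefix. A vector $z$ is *efficient at $v$* if no infinite path $\pi$ from $v$ has $z\ll\mathsf{mp}(\pi)$. It is then also efficient at every state reachable from $v$.

**Strategies.** A *strategy* maps each history to an available action. It is *finite-state* if a finite automaton with output computes it. Given a profile $\sigma$ of strategies and a history $h$, the *outcome from $h$* is the play that extends $h$ by following $\sigma$. We write $\mathsf{pay}(h)$ for its payoff.

**Strong subgame-perfect equilibria.** A profile $\sigma$ is an *SSPE* if there is no history $h$ and no non-empty coalition $C\subseteq N$ whose members can change their strategies so that every $i\in C$ receives more than $\mathsf{pay}_i(h)$ from $h$.

For a play $\rho$ extending $h$, let $D(h,\rho)$ be the set of players who *deviate* on $\rho$ after $h$, that is, who at some point take an action other than the one prescribed by $\sigma$.

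**Lemma 1.** *A profile is an SSPE iff, whenever $D(h,\rho)\neq\emptyset$, some $i\in D(h,\rho)$ has $\mathsf{mp}_i(\rho)\le\mathsf{pay}_i(h)$. In an SSPE, $\mathsf{pay}(h)$ is efficient at the last state of $h$.*

*Proof.* A coalition $C$ can produce $\rho$ from $h$ iff $D(h,\rho)\subseteq C$. If all members of $C$ gain on $\rho$, then $D(h,\rho)$ is non-empty and all its members gain. This gives the first claim. For the second, take $C=N$. ∎

**Cycle polytopes.** Let $K$ be a non-empty strongly connected set of edges. A *unit circulation* on $K$ is a vector $(f_e)_{e\in K}\ge0$ with sum $1$ and with equal inflow and outflow at every state. Let $\Pi(K)$ be the set of vectors $\sum_e f_e\,w(e)$, where $f$ is a unit circulation. Circulations decompose into simple cycles, so $\Pi(K)$ is the convex hull of the mean weights of the simple cycles of $K$. The following facts are standard [8, 17].

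**Lemma 2.**

1. *If $\pi$ eventually stays in $K$, then every accumulation point $y$ of its running averages lies in $\Pi(K)$ and satisfies $\mathsf{mp}(\pi)\le y$.*
2. *For every $z\in\Pi(K)$, from every state of $K$ there is a path in $K$ whose running averages converge to $z$.*

*Proof.* For (1), the edge frequencies of $\pi$ accumulate only at unit circulations. For (2), write $z$ as a convex combination of means of simple cycles. In round $k$, traverse these cycles in the right proportions for a total of $k+O(1)$ steps, joining them by paths of bounded length. ∎

**Decision problems.** We consider the following problems.

- *SSPE-existence.* Given $G$, does it have an SSPE?
- *Finite-state SSPE-existence.* Given $G$, does it have an SSPE consisting of finite-state strategies?
- *Constrained SSPE-existence.* Given $G$ and rational vectors $\underline z,\overline z$, is there an SSPE whose payoff $z$ from $v_0$ satisfies $\underline z\le z\le\overline z$?

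**Example 1.** Name each sink by its weight. At $v_0$, player 1 chooses between $(3,3)$ and $v_1$. At $v_1$, player 1 chooses between $(1,1)$ and $v_2$. At $v_2$, player 2 chooses between $(2,2)$ and $(0,3)$. The unique subgame-perfect equilibrium chooses $(3,3)$, $(1,1)$ and $(0,3)$, respectively. No coalition can improve on it from $v_0$. From $v_1$, however, both players gain by going to $(2,2)$, so the game has no SSPE.

## 3 SSPE-Existence is Undecidable for Three Players

We use deterministic two-counter machines that start with both counters at zero and may accept, reject or run forever. Since they simulate Turing machines [15], no algorithm answers "yes" on all machines that accept and "no" on all machines that reject, while halting on every input.

**Theorem 1.** *From a two-counter machine $M$ one can compute a three-player turn-based game $G_M$ such that:*

1. *$G_M$ has an SSPE iff $M$ does not reject;*
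2. *if $M$ accepts, then $G_M$ has a finite-state SSPE.*

*Consequently, SSPE-existence and finite-state SSPE-existence are undecidable for every fixed number $n\ge3$ of players.*

The proof has three steps, which are combined in Section 3.6.

**Replacing counters by one real number.** In Section 3.1 we encode $M$ as a system of constraints on a number that is repeatedly multiplied by constants.

**Storing a number in a payoff.** In Section 3.2 we build a gadget whose equilibrium payoffs form a prescribed line segment. The position on the segment represents the number.

**Passing the number on.** In Sections 3.3–3.5 we connect the gadgets so that every step of the simulation is a deviation. A deviation by one player compares two consecutive payoffs. A deviation by two players compares payoffs that are two steps apart. Together they carry an upper and a lower bound along separate routes, which forces an equality. Once all three players have deviated, older comparisons hold automatically, because the payoffs sum to zero.

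### 3.1 From counter machines to scaling systems

A *scaling system* has a finite set $Q$ of *locations*, an initial location $q_0$, and a set $T\subseteq Q$ of *test* locations. Each location $q$ has a non-empty closed interval $I_q\subseteq[-1,1]$ with rational endpoints, and finitely many *clauses* $(\lambda,R)$, where $\lambda\in(0,3]$ is rational and $\emptyset\ne R\subseteq Q$. We require:

- **(R1)** $q_0$ occurs in no clause, and $0\in I_q$ for all $q\ne q_0$;
- **(R2)** if $q$ has a clause with $|R|>1$, then $I_q\subseteq[0,1]$.

A set $X\subseteq Q\times\mathbb R$ is *closed* if every $(q,s)\in X$ satisfies the following:

- $s\in I_q$;
- if $q\in T$, then $s\le0$ or $s\ge1$;
- for each clause $(\lambda,R)$ of $q$, there is $r\in R$ with $(r,-\lambda s)\in X$.

A *solution* is a closed set that contains some pair $(q_0,s)$. By (R1), a solution remains a solution if we add all pairs $(q,0)$ with $q\neq q_0$.

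**Proposition 1.** *From $M$ one can compute a scaling system that has a solution iff $M$ does not reject. If $M$ accepts, the system has a finite solution with rational values.*

*Proof.* We first remove the minus sign. The *main* locations below have interval $[0,1]$ unless we say otherwise. Each main location $r\neq q_0$ has a companion $\bar r$ with interval $[-1,0]$ and the single clause $(1,\{r\})$. The rule $q\Rightarrow\lambda R$ gives $q$ the clause $(\lambda,\{\bar r:r\in R\})$. In effect, it says that $(q,s)$ requires $(r,\lambda s)$ for some $r\in R$.

Let $\mathsf{one}$ be the only test location, with no clauses. For $k\in\{2,3\}$, add the rules
$$\mathsf{pow}_k\Rightarrow1\{\mathsf{one},\mathsf{mul}_k\},\quad \mathsf{mul}_k\Rightarrow k\{\mathsf{pow}_k\},\quad \mathsf{pow}\Rightarrow1\{\mathsf{pow}_3,\mathsf{mul}\},\quad \mathsf{mul}\Rightarrow2\{\mathsf{pow}\}.$$
A positive value can be multiplied by $2$ or $3$ only finitely often within $[0,1]$. So for $s>0$, the pair $(\mathsf{pow}_k,s)$ lies in a closed set iff $s=k^{-m}$ for some $m\in\mathbb N$. Likewise, $(\mathsf{pow},s)$ lies in a closed set iff $s=2^{-m}3^{-n}$ for some $m,n\in\mathbb N$. In both cases a finite closed set of rational pairs suffices.

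Index the counters by $k\in\{2,3\}$, and encode the values $(m,n)$ as $2^{-m}3^{-n}$. Each instruction $\ell$ becomes a location.

- If $\ell$ increments counter $k$ and goes to $\ell'$, add $\ell\Rightarrow\frac1k\{\ell'\}$.
- Suppose $\ell$ goes to $\ell'$ when counter $k$ is zero, and otherwise decrements it and goes to $\ell''$. Using fresh locations $\ell_0,\ell_+$, add
$$\ell\Rightarrow1\{\ell_0,\ell_+\},\quad \ell_0\Rightarrow1\{\mathsf{pow}_{5-k}\},\quad \ell_0\Rightarrow1\{\ell'\},\quad \ell_+\Rightarrow k\{\mathsf{pow}\},\quad \ell_+\Rightarrow k\{\ell''\}.$$
- The accepting and rejecting instructions have no clauses. The rejecting one has interval $\{0\}$.

Finally, $q_0$ has interval $\{1\}$ and the rule $q_0\Rightarrow1\{\ell_{\rm start}\}$, where $\ell_{\rm start}$ is the first instruction. Both (R1) and (R2) hold.

By unique factorisation, an encoded configuration can use $\ell_0$ only if counter $k$ is zero, and $\ell_+$ only if it is positive. So every solution contains the entire encoded run of $M$. As encodings are positive, this run does not reject. Conversely, a run that does not reject, together with its checks and the companion pairs, is a solution. This solution is finite and rational if the run accepts. ∎

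### 3.2 Storing a number in a payoff

From now on the players are $0,1,2$, and $H=\{y\in\mathbb R^3:y_0+y_1+y_2=0\}$. Let $y^0,y^1$ be rational points of $H\cap[-107,107]^3$ that are either equal or different in all three coordinates.

The *gadget* of the segment $[y^0,y^1]$ is a binary tree of depth three whose leaves lead back to the root. In each round, players $0,1,2$ announce one bit each, in this order. Inner states have weight $0$. The leaf $000$ has weight $4y^0$, and the leaf $111$ has weight $4y^1$. The other leaves are *bad* and have weight $(-800,-800,-800)$. A round has four states, so its mean weight is $y^0$, $y^1$ or $(-200,-200,-200)$.

**Lemma 3.**

1. *For each $y\in[y^0,y^1]$ there is a profile in the gadget, finite-state if $y$ is rational, with the following properties. The outcome from every history has payoff $y$. Every continuation on which some player never deviates has payoff at most $y$.*
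2. *If the payoff of a path in the gadget is efficient at the root, then it lies in $[y^0,y^1]$.*

*Proof.* (1) Write $y=(1-\theta)y^0+\theta y^1$, with $\theta$ rational if $y$ is. In round $k$, everyone announces $\lfloor(k+1)\theta\rfloor-\lfloor k\theta\rfloor$, regardless of the past. This yields $y$ from every history, and it is periodic for rational $\theta$. If some player never deviates, then every later round ends at the scheduled leaf or at a bad leaf. A bad leaf is worse for everyone.

(2) Let $z$ be the payoff. Suppose the frequency of bad rounds does not tend to $0$. Take an accumulation point of the three frequencies at which it is positive, and replace the bad rounds by $y^0$. This gives a point $y$ of the segment with $z\ll y$, which contradicts efficiency by (1).

Hence all accumulation points of the running averages lie in the segment. Two distinct ones would differ in every coordinate, so their midpoint $y$ would satisfy $z\ll y$. Therefore the averages converge, and $z$ lies in the segment. ∎

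### 3.3 The game of a scaling system

Fix a scaling system. Its game has three *layers* $j\in\mathbb Z_3$. In layer $j$ the players have roles $(a_j,b_j,c_j)$, where
$$(a_0,b_0,c_0)=(0,1,2),\qquad(a_{j+1},b_{j+1},c_{j+1})=(c_j,a_j,b_j).$$
We write $\langle\alpha,\beta,\gamma\rangle_j$ for the vector that gives $\alpha$ to $a_j$, $\beta$ to $b_j$ and $\gamma$ to $c_j$. Thus $\langle\alpha,\beta,\gamma\rangle_{j+1}=\langle\beta,\gamma,\alpha\rangle_j$. We omit the index $j$ when the layer is fixed.

The game is made of *stages*. A stage $S$ has an *anchor* $o_S$, a *direction* $d_S$, a *range* of parameters, a *mover*, and one or more *branches*. Each branch is a set of stages, called *children* of $S$. The *point* of $S$ at parameter $t$ is $o_S+t\,d_S$, and these points form the *segment* of $S$.

Layer $j$ has the stages below. Here $q$ ranges over locations, $\kappa=(\lambda,R)$ over the clauses of all locations, and $r$ over $R$.

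| Stage | Anchor | Direction | Range | Mover | Branches |
|---|---|---|---|---|---|
| $A_j(q)$ | $100\langle0,-1,1\rangle$ | $\langle2,-1,-1\rangle$ | $I_q$ | $a$ | one, described below |
| $B_j(\kappa)$ | $100\langle0,1,-1\rangle$ | $\langle2,\lambda,-2-\lambda\rangle$ | $[-1,1]$ | $b$ | $\{C_j(\kappa,r)\}$ for each $r\in R$ |
| $C_j(\kappa,r)$ | $100\langle1,-1,0\rangle$ | $\langle1+2\lambda,-1,-2\lambda\rangle$ | $[-1,1]$ | $c$ | $\{A_{j+1}(r)\}$ |
| $B_j(\mathsf{test})$ | $100\langle0,1,-1\rangle$ | $\langle2,1,-3\rangle$ | $[-1,1]$ | $b$ | $\{Z_j\}$ |
| $Z_j$ | $100\langle0,-1,1\rangle$ | $\langle2,0,-2\rangle$ | $\{1\}$ | $a$ | one, empty |

The branch of $A_j(q)$ contains $B_j(\kappa)$ for every clause $\kappa$ of $q$. If $q\in T$, it also contains $B_j(\mathsf{test})$.

A stage $S$ of layer $j$ is played as follows.

1. Players $0,1,2$ move in turn. Player $i$ either goes on or *quits* to a sink. This sink has weight $(o_S)_i-8$ for player $i$ and $-200$ for the other two.
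2. Player $c_j$ *selects* a branch.
3. The mover either *stops*, by entering a copy of the gadget of the segment of $S$, or moves to the entry of a child in the selected branch.

The states at which these choices are made have weight $0$. The initial state is the entry of $A_0(q_0)$.

We will also need the stages of layer $j+1$, marked with a prime, in the coordinates of layer $j$.

| Stage | Anchor | Direction | Mover |
|---|---|---|---|
| $A'$ | $100\langle-1,1,0\rangle$ | $\langle-1,-1,2\rangle$ | $c$ |
| $B'$ | $100\langle1,-1,0\rangle$ | $\langle\cdot,\cdot,2\rangle$ | $a$ |
| $C'$ | $100\langle-1,0,1\rangle$ | not needed | $b$ |
| $Z'$ | $100\langle-1,1,0\rangle$ | not needed | $c$ |

Three facts follow by inspection.

- **(F1)** Every point of a stage lies in $H$ and is within $7$ of the anchor in each coordinate. Every segment meets the assumptions of Section 3.2. The weight $z$ of a quitting sink satisfies $z\ll y$ for every point $y$ of its stage.
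- **(F2)** The coordinates of every weight sum to at most $0$. Hence so do the coordinates of every payoff.
- **(F3)** A stage and any of its children have different anchors.

### 3.4 From equilibria to solutions

**Lemma 4.** *Let $\sigma$ be an SSPE, and let $h$ end at the entry of a stage $S$. In the outcome from $h$, nobody quits and the mover of $S$ stops. Moreover, $\mathsf{pay}(h)$ is a point of $S$.*

*Proof.* By (F1) and Lemma 3(1), quitting is not efficient at the state where it is offered. So $\sigma$ never prescribes it. Each player $i$ therefore gets the chance to quit along the outcome from $h$, and so $\mathsf{pay}_i(h)\ge(o_S)_i-8$.

Suppose this outcome moves on to a child $S'$. The same argument, applied at the entry of $S'$, gives $\mathsf{pay}_i(h)\ge(o_{S'})_i-8$ for all $i$. The two anchors are distinct points of $H\cap100\mathbb Z^3$, so their coordinatewise maximum has sum at least $100$. Then $\mathsf{pay}(h)$ has sum at least $76$, contradicting (F2).

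Hence the mover stops. The payoff is efficient at the root of the gadget, and Lemma 3(2) applies. ∎

We may thus speak of the *parameter* of such a history $h$.

**Proposition 2.** *If the game has an SSPE, then the scaling system has a solution.*

*Proof.* Let $X$ be the set of pairs $(q,s)$ such that some history ending at the entry of some $A_j(q)$ has parameter $s$. It contains a pair $(q_0,s)$. We show that it is closed.

Let $h_0$ be such a history for $(q,s)$, so that $s\in I_q$. Let $\kappa=(\lambda,R)$ be a clause of $q$. Extend $h_0$ by following $\sigma$, except that three successive movers move on instead of stopping:

- player $a$ moves to $B_j(\kappa)$, giving a history $h_1$ with parameter $u$;
- player $b$ moves to $C_j(\kappa,r)$, where $r$ is the branch selected by $\sigma$, giving $h_2$ with parameter $t$;
- player $c$ moves to $A_{j+1}(r)$, giving $h_3$ with parameter $s'$.

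We apply Lemma 1 four times, each time to a history $h_k$ and the outcome from a later history $h_l$.

- *From $h_0$ to $h_1$*, only $a$ deviates. Hence $2u\le2s$.
- *From $h_1$ to $h_3$*, players $b$ and $c$ deviate. Player $c$ gains, since its anchor coordinate rises from $-100$ to $0$. So $b$ does not gain, which means $100-s'\le100+\lambda u$.
- *From $h_0$ to $h_2$*, players $a$ and $b$ deviate. Player $a$ gains, since its anchor coordinate rises from $0$ to $100$. So $b$ does not gain, which means $-100-t\le-100-s$.
- *From $h_2$ to $h_3$*, only $c$ deviates. Hence $2s'\le-2\lambda t$.

The first two inequalities give $s'\ge-\lambda u\ge-\lambda s$. The last two give $s'\le-\lambda t\le-\lambda s$. So $(r,-\lambda s)\in X$.

Finally, let $q\in T$. From $h_0$, let $a$ move to $B_j(\mathsf{test})$ and then let $b$ move to $Z_j$. The resulting payoff is $\langle2,-100,98\rangle$. By Lemma 1, $2\le2s$ or $-100\le-100-s$. Thus $s\ge1$ or $s\le0$. ∎

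### 3.5 From solutions to equilibria

**Proposition 3.** *If the scaling system has a solution, then the game has an SSPE. If it has a finite rational solution, then the game has a finite-state SSPE.*

*Proof.* Let $X$ be a solution that contains $(q,0)$ for all $q\ne q_0$. We give a parameter to every visit of a stage, keeping the invariant that $(q,s)\in X$ whenever $A_j(q)$ has parameter $s$.

- The initial stage gets some $s$ with $(q_0,s)\in X$.
- A $B$-stage inherits the parameter $s$ of its parent. If it is $B_j(\kappa)$ with $\kappa=(\lambda,R)$, the prescribed branch is a fixed $r\in R$ with $(r,-\lambda s)\in X$.
- The following $C$-stage gets $t=s$ if the prescribed branch was selected, and $t=0$ otherwise. The following $A$-stage gets $-\lambda t$.
- A $Z$-stage gets $1$.

Note that $t\le s$. Indeed, $t\neq s$ requires $|R|>1$, and then $s\ge0$ by (R2).

In the profile $\sigma$, nobody quits, the prescribed branch is selected, and every mover stops. In a gadget, $\sigma$ follows Lemma 3(1) for the point of the current parameter. So if $h$ ends in a stage or in its gadget, then $\mathsf{pay}(h)$ is that point. If $X$ is finite and rational, only finitely many parameters occur, all rational, and $\sigma$ is finite-state.

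Consider a path that visits the stages $S_0,S_1,\dots$, with points $y^0,y^1,\dots$. For $k<l$, let $D_{kl}$ consist of the movers of $S_k,\dots,S_{l-1}$ and the players who selected a branch other than the prescribed one in $S_{k+1},\dots,S_{l-1}$.

*Claim. If $D_{kl}\ne N$, then $y^l_i\le y^k_i$ for some $i\in D_{kl}$.*

In the roles of the layer of $S_k$, the movers of $A,B,C,A',B',C'$ are $a,b,c,c,a,b$. So $D_{kl}\neq N$ leaves only the cases in the table. A drop in the anchor coordinate suffices by (F1).

| $S_k$ | $S_l$ | $i$ | Reason |
|---|---|---|---|
| $A$ | $B$ | $a$ | both coordinates equal $2s$ |
| $A$ | $C$ | $b$ | $c\notin D_{kl}$, so $t=s$ and both equal $-100-s$ |
| $A$ | $Z$ | $a$ or $b$ | $2\le2s$ if $s\ge1$, and $-100\le-100-s$ if $s\le0$ |
| $B$ | $C$, $Z$ or $B'$ | $b$ | the anchor drops from $100$ to $-100$ |
| $B$ | $A'$ | $b$ | $100+\lambda t\le100+\lambda s$ |
| $C$ | $A'$ or $B'$ | $c$ | both coordinates equal $-2\lambda t$ |
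| $C$ | $C'$ or $Z'$ | $a$ | the anchor drops from $100$ to $-100$ |

This proves the claim.

We now verify the condition of Lemma 1. Let $D=D(h,\rho)\ne\emptyset$. Then $h$ does not end in a sink, so $\mathsf{pay}(h)\in H$. If $D=N$, some player does not gain, by (F2). If $D\ne N$ and $h$ ends in a gadget, then $\mathsf{mp}(\rho)\le\mathsf{pay}(h)$ by Lemma 3(1).

It remains to treat the case where $D\neq N$ and $h$ ends in a stage $S_k$, so that $\mathsf{pay}(h)=y^k$. Moving to a child is always a deviation, and every player is the mover of some stage in each layer. So $\rho$ visits a last stage $S_l$, with $l\ge k$. It ends in a quitting sink of $S_l$ or in the gadget of $S_l$. In both cases $\mathsf{mp}(\rho)\le y^l$, by (F1) or Lemma 3(1).

If $l=k$, nobody gains. If $l>k$, then $D_{kl}\subseteq D$, and the claim gives $i\in D$ with $\mathsf{mp}_i(\rho)\le y^l_i\le y^k_i$. ∎

### 3.6 Putting the steps together

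*Proof of Theorem 1.* Let $G_M$ be the game of the scaling system from Proposition 1. Items (1) and (2) follow from Propositions 1–3. An algorithm for either existence problem would separate accepting machines from rejecting ones, which is impossible.

For $n>3$, add players who have a single action everywhere. They never deviate, so by Lemma 1 they do not affect the equilibria. ∎

**Corollary 1.** *No computable function of the game bounds the size of a smallest finite-state SSPE in those three-player games that have one.*

*Proof.* One can decide whether a given finite-state profile is an SSPE. Its outcomes are ultimately periodic. For each reachable state of the product with the strategy automata, the paths available to a coalition $C$ form a finite graph. By Lemma 2, $C$ can gain iff some reachable strongly connected component has a point in its polytope that improves all coordinates in $C$. This is a linear programming question. A computable bound would therefore decide finite-state SSPE-existence by exhaustive search. ∎

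## 4 Constrained SSPE-Existence is in NP for Two Players

**Theorem 2.** *Constrained SSPE-existence is in NP for two-player concurrent games.*

Let $N=\{1,2\}$. By Lemma 1, a profile is an SSPE iff:

- **(E1)** $\mathsf{pay}(h)$ is efficient at the last state of $h$, for every $h$; and
- **(E2)** $\mathsf{mp}_i(\rho)\le\mathsf{pay}_i(h)$ whenever $D(h,\rho)=\{i\}$.

Condition (E1) refers only to the graph and the payoff. Hence one punishment value per player and state is enough to summarise all threats. We first characterise equilibria by finite certificates built on these values, and then search for a certificate by linear programming.

### 4.1 Reducing equilibria to secure plans

An *$i$-exit* of an edge $(v,\delta)$ is a state $\tau(v,\delta')$, where $\delta'$ differs from $\delta$ exactly in the action of $i$.

A *plan* from a state $u$ is a tuple $(L,P,K,z)$ with the following components.

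- The *lasso* $L=e_0\cdots e_{m-1}$ is a path from $u$. Its edges have distinct sources, and its last edge returns to one of them. The resulting cycle is the *loop*.
- $P$ is a simple path, possibly empty, from the end of $L$ to a strongly connected set of edges $K$.
- The *payoff* $z$ lies in $\Pi(K)$.

To *execute* the plan, follow $L$, repeat the loop some number of times, follow $P$, and then follow a path in $K$ whose averages converge to $z$. The *shape* of the plan is $(L,P,K)$.

Fix real numbers $p_i(v)$, for $i\in N$ and $v\in V$. A plan from $u$ is *secure* if $z$ is efficient at $u$, and $p_i(u')\le z_i$ for both players $i$ and every $i$-exit $u'$ of an edge of $L$, $P$ or $K$.

An *$(i,\alpha)$-scheme* is a set $U\subseteq V$, together with a secure plan from each $u\in U$, such that:

- **(S1)** in each plan, $z_i\le\alpha$ and the loop has mean $i$-weight at most $\alpha$;
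- **(S2)** all $i$-exits of edges of these plans lie in $U$;
- **(S3)** the following graph on $U$ has no cycle of positive weight. If $e_0\cdots e_{m-1}$ is the lasso at $u$ and $u'$ is an $i$-exit of $e_k$, there is an arc from $u$ to $u'$ of weight $\sum_{n\le k}(w_i(e_n)-\alpha)$.

**Proposition 4.** *The following are equivalent for every $z^*\in\mathbb R^2$.*

1. *Some SSPE has payoff $z^*$ from $v_0$.*
2. *For some numbers $p_i(v)$, there is a secure plan from $v_0$ with payoff $z^*$, and for all $i$ and $v$ there is an $(i,p_i(v))$-scheme containing $v$.*

*Proof that (1) implies (2).* Fix an SSPE $\sigma$. Let $p_i(v)$ be the infimum of $\mathsf{pay}_i(h)$ over the histories $h$ that end in $v$.

*Extracting a plan.* Let $g$ be a history, let $z=\mathsf{pay}(g)$, and let $\alpha\ge z_i$. Let $\pi$ be the path that $\sigma$ follows after $g$, and let $K$ be the set of edges it uses infinitely often.

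We first show that $z\in\Pi(K)$. By Lemma 2, there are $y,y'\in\Pi(K)$ with $y,y'\ge z$, $y_1=z_1$ and $y'_2=z_2$. If neither equals $z$, then $z\ll(y+y')/2$. This contradicts (E1).

Next, read $\pi$ edge by edge while keeping a simple path. When an edge closes a cycle of mean $i$-weight greater than $\alpha$, erase that cycle. When it closes a cycle of mean $i$-weight at most $\alpha$, stop. There are finitely many simple cycles, so for some $\eta>0$ every erased cycle has mean at least $\alpha+\eta$. Since $z_i\le\alpha$, the process stops. It leaves a lasso $L=e_0\cdots e_{m-1}$ with the following property.

$(*)$ For each $k<m$, there is a moment at which $\pi$ is about to take $e_k$, and its prefix so far consists of $e_0\cdots e_{k-1}$ and erased cycles.

Let $P$ be a simple path from the end of $L$ to $K$ made of edges of $\pi$. If a player $j$ deviates from $\pi$ to a $j$-exit, then by (E2) the new outcome gives $j$ at most $z_j$. Together with (E1), this shows that $(L,P,K,z)$ is secure. It also satisfies (S1). Taking the empty history for $g$ gives the required plan from $v_0$.

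*Extracting a scheme.* Let $h$ end in $v$, and put $\alpha=\mathsf{pay}_i(h)$. Let $\mathcal H$ be the set of histories that extend $h$ and on which at most player $i$ deviates after $h$. Let $U$ be the set of their last states. By (E2), every $g\in\mathcal H$ has $\mathsf{pay}_i(g)\le\alpha$. So $g$ yields a secure plan that satisfies (S1) and (S2). We must choose one such plan per state so that (S3) holds.

Consider the following finite zero-sum mean-payoff game. At $u\in U$, Min chooses the lasso of some $g\in\mathcal H$ ending in $u$. Max then chooses one of the arcs that this lasso contributes in (S3), collects its weight, and the game continues at its target. If there is no arc, the game enters a sink of negative weight.

In a finite zero-sum mean-payoff game, both players have positional strategies that are optimal from every state [9]. So one of two cases holds. Either Min has a positional strategy under which no cycle is positive, and this gives (S3). Or Max has a positional strategy under which, from some $u\in U$, the sink is avoided and all reachable cycles are positive.

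We rule out the second case. Start with some $g\in\mathcal H$ ending in $u$, and let Max answer its lasso with an $i$-exit of some $e_k$. Follow $\sigma$ until the moment given by $(*)$, and let $i$ deviate to that exit. The new history is in $\mathcal H$, so we can repeat this forever. We obtain a play $\rho$ with $D(h,\rho)=\{i\}$.

For some $\eta'>0$, the first $n$ arcs have total weight at least $\eta'n-O(1)$. Consider any moment in round $n+1$, and let $E$ be the total length of the cycles erased so far. At most $E+(n+1)|V|$ steps have passed since $g$, and the sum of $w_i-\alpha$ over them is at least $\eta E+\eta'n-O(1)$. Hence $\mathsf{mp}_i(\rho)\ge\alpha+\min(\eta,\eta'/|V|)$, contradicting (E2).

*Passing to the infimum.* We now have $(i,\alpha)$-schemes containing $v$ for a sequence of values $\alpha$ tending to $p_i(v)$. Along a subsequence, the set $U$ and all shapes are constant and all payoffs converge. Security, (S1) and (S3) are closed conditions on $\alpha$ and the payoffs. So the limit is an $(i,p_i(v))$-scheme.

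*Proof that (2) implies (1).* The players always execute a current plan, beginning with the plan from $v_0$. After the first deviation they also keep a *label* $(i,v)$, which names the scheme in use. When a deviation leads to a state $u'$, they update the label as follows.

- If only $i$ deviated, and the label is $(i,v)$ with $p_i(v)\le p_i(u')$, it is kept. In this case $u'$ belongs to the scheme by (S2).
- If only $i$ deviated and the previous case does not apply, the label becomes $(i,u')$.
- If both players deviated, the label becomes $(1,u')$.

They then execute the plan from $u'$ in the scheme of the label, say $(i,v)$. Let $n$ be the length of the current history. They repeat the loop often enough that, at the end of the last lap, the mean $i$-weight of the whole history is at most $p_i(v)+1/n$. This is possible by (S1).

For every history $h$, the vector $\mathsf{pay}(h)$ is the payoff of the current plan. So (E1) holds.

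For (E2), let $D(h,\rho)=\{i\}$, and let the first deviation after $h$ lead to $u'$. The label is then some $(i,v)$ with $p_i(v)\le p_i(u')\le\mathsf{pay}_i(h)$, by security. Each later change of label strictly decreases $p_i(v)$. So the label is eventually constant, with a value $\alpha\le\mathsf{pay}_i(h)$. We show that $\mathsf{mp}_i(\rho)\le\alpha$ in each of three cases.

- If $i$ deviates finitely often, this follows from (S1).
- If the last lap is completed in infinitely many plans, it follows from the choice of the number of laps.
- Otherwise, from some point on, every plan is left before its last lap ends. The sum of $w_i-\alpha$ between two consecutive deviations is then the weight of an arc of (S3), plus that of some complete laps. The laps are non-positive by (S1). By (S3), the cumulative sums at the deviations are bounded above, and so $\mathsf{mp}_i(\rho)\le\alpha$. ∎

### 4.2 Finding secure plans

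*Proof of Theorem 2.* Guess the sets $U$ of the $2|V|$ schemes, the shapes of their plans, and the shape of the initial plan. This takes polynomial space.

Introduce variables for the numbers $p_i(v)$ and for one unit circulation per plan. Each payoff $z$ is linear in its circulation. The inequalities $p_i(u')\le z_i$, condition (S1) and the bounds $\underline z\le z^*\le\overline z$ are linear. Condition (S2) is checked directly. Condition (S3) holds iff there are potentials $\phi(u)$ such that $\phi(u)-\phi(u')$ is at least the weight of each arc from $u$ to $u'$. This is linear as well.

It remains to express efficiency. By Lemma 2, $z$ is efficient at $u$ iff, for each strongly connected component $K'$ reachable from $u$, it is not in the interior of $\Pi(K')-\mathbb R^2_{\ge0}$. This holds iff
$$\theta\cdot z\ \ge\ \max_{y\in\Pi(K')}\theta\cdot y$$
for some non-zero $\theta\ge0$, which can be taken normal to a side of that region. Such a normal is a coordinate vector, or is orthogonal to the difference of two means of simple cycles. It can therefore be chosen rational and of polynomial size.

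Guess $\theta$ for each plan and each $K'$, and compute the right-hand side by linear programming. What is left is a linear program of polynomial size. By Proposition 4, it is feasible for some guess iff the instance is positive. ∎

## 5 Related Work

Strong equilibrium is due to Aumann [1], and its subgame-perfect form to Rubinstein [16]. Both were studied in repeated games, which have a single state. Our lower bound depends on the graph, because the stages and gadgets offer different sets of payoffs.

For mean-payoff games on graphs, Ummels and Wojtczak [17] characterised pure Nash equilibria by punishment values. Gutierrez et al. [13] extended this approach to finite-state strict $\epsilon$ Nash equilibria with lexicographic LTL and mean-payoff objectives. They search for a path of secure edges by a linear program over circulations, adapted from Kosaraju and Sullivan [14]. Our secure plans and the linear program of Section 4.2 use these two techniques. In those works the punishment values come from zero-sum games, whereas ours must themselves be supported by equilibria.

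Subgame perfection was characterised by Flesch and Predtetchinski [11]. It was made effective for turn-based mean-payoff games by Brice, Raskin and van den Bogaard [6, 7]; see also [4], and [5] for weak subgame perfection. This is the closest work to Section 4. Our numbers $p_i(v)$ play the role of their requirements, and the idea of a plan with a repeatable loop comes from their reduced negotiation game [7]. We add concurrency and efficiency in every subgame. Theorem 1 shows that no effective extension of the method covers coalitions among three players.

Among concepts that allow coalitions, Brenguier [3] proved that pure robust equilibria are PSPACE-complete. There a deviation is profitable as soon as one member gains. Gutierrez et al. [12] studied the core, where a coalition must gain against every response. Neither concept requires punishments to be equilibria.

Earlier undecidability results for mean-payoff games use features that are absent here, such as randomised strategies [17] or Boolean combinations of lower and upper limit averages [18]. Representing counters in equilibrium payoffs already occurs in [17]. Encoding counters by negative powers of $2$ and $3$, checked by repeated multiplication, is a standard device in weighted timed games [2].

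## 6 Conclusion

We determined for which numbers of players strong subgame-perfect equilibria of mean-payoff games are decidable in pure strategies. With two players, the only proper coalitions are single players, and one punishment value per player and state suffices. With three players, overlapping pairs can pass an exact real number through arbitrarily many deviations, and this is enough to simulate a counter machine.

Some questions remain. We have no matching lower bound for Theorem 2, so the two-player problem may be easier than NP-complete problems. Our gadgets are irreversible, and it would be interesting to know whether decidability returns on strongly connected graphs, which are closer to Rubinstein's setting. Finally, we have not considered randomised strategies, or variants in which a coalition deviates as soon as one member gains.
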